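\documentclass[a4paper,leqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{question}{Question}

\DeclareMathOperator{\Med}{Med}

\begin{document}

\title{ABC(T)-graphs: a short proof of the axiomatic characterization
  of the median procedure in meshed graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  The median function of a graph sends a profile of vertices to the
  set of vertices with the least total distance to it. B\'en\'eteau,
  Chalopin, Chepoi, and Vax\`es (2022) proved that Anonymity (A),
  Betweenness (B), and Consistency (C) characterize this function in
  modular graphs with $G^2$-connected medians, and that together with
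  a triangle axiom (T) they characterize it in graphs with connected
  medians. We obtain both theorems from one short induction on the
  distance between two vertices. The induction does not use the
  connectivity of median sets. It shows that all modular graphs are
  ABC-graphs and that all meshed graphs (in particular, bridged and
  chordal graphs) are ABCT-graphs.
\end{abstract}

\maketitle

\section{Introduction}

In the median problem, finitely many voters are placed at vertices of
a connected graph, and one looks for the vertices whose total distance
to the voters is least. The list of the voters' positions is a
\emph{profile} $\pi$, and the optimal vertices form its \emph{median
  set} $\Med(\pi)$. The map $\Med$ is one of many ways to aggregate
the voters' choices, and consensus theory asks for axioms that single
it out.

Three such axioms are Anonymity (A), Betweenness (B), and Consistency
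(C). They determine $\Med$ in cube-free median graphs, by a theorem of
McMorris, Mulder, and Roberts~\cite{McMoMuRo}, and in all median
graphs, by a theorem of Mulder and Novick~\cite{MuNo}. McMorris,
Mulder, Novick, and Powers~\cite{McMoMuNoPo} asked for all graphs in
which this happens (the \emph{ABC-graphs}) and showed that $K_n$,
$n\ge 3$, is not one of them. B\'en\'eteau, Chalopin, Chepoi, and
Vax\`es~\cite{ABCT} added an axiom (T) on triangles, with a weak form
(T$^-$). Their main result has two parts~\cite[Theorems~10
and~19]{ABCT}: graphs with connected medians are ABCT- and
ABCT$^-$-graphs, and modular graphs with $G^2$-connected medians are
ABC-graphs. Their proof first compares the two ends of an edge. It
then compares two vertices at distance~2, through a case analysis of
six-voter profiles built on a subgraph $K_{2,3}$. The passage from
these local comparisons to a global one relies on the unimodality
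theorems of~\cite{BaCh,GpConMed}.

In this paper, we prove both parts at once
(Corollary~\ref{cor-main}). We keep the comparison along an edge,
which is due to~\cite{MuNo,ABCT}, and replace everything after it by a
single induction step, valid at every distance. This step is our
contribution. Its idea is to mix each voter with just enough copies of
the \emph{whole profile} that some vertex between $u$ and $v$ ties
with them. The induction hypothesis applies to each mixture, and the
mixtures add up to a multiple of the original profile. The only metric
property used is that the graph is meshed. Hence all meshed graphs are
ABCT-graphs and all modular graphs are ABC-graphs
(Theorem~\ref{th-main}). The proof is self-contained.

\section{Preliminaries}

\subsection{Graphs}
Graphs $G=(V,E)$ are simple and connected, and may be infinite. We
write $d$ for the distance and $u\sim v$ for adjacency, and we set
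\[
  I(u,v)=\{w: d(u,w)+d(w,v)=d(u,v)\},\qquad
  I^\circ(u,v)=I(u,v)\setminus\{u,v\}.
\]
A \emph{profile} is a nonempty finite sequence
$\pi=(z_1,\ldots,z_m)$ of vertices, of length $|\pi|=m$.
Concatenation is written as a product, a vertex is also viewed as a
profile of length~1, and factors with exponent~0 are omitted. Let
$F_\pi(x)=\sum_i d(x,z_i)$, so that $F_{\pi\rho}=F_\pi+F_\rho$, and
let $\Med(\pi)$ be the set of minimizers of $F_\pi$.

\subsection{Classes of graphs}
A graph has \emph{$G^p$-connected medians} if each set $\Med(\pi)$
becomes connected when vertices at distance at most $p$ are joined;
for $p=1$ one speaks of \emph{connected medians}. It is \emph{modular}
if $I(u,v)\cap I(v,z)\cap I(z,u)\neq\varnothing$ for all $u,v,z$. In a
modular graph no vertex is equidistant from the ends of an edge; in
particular, there are no triangles. A graph is \emph{meshed} if, for
all $u,v,z$ with $d(u,v)=2$, some $w\sim u,v$ satisfies
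$2d(z,w)\le d(z,u)+d(z,v)$.

The next two lemmas are known~\cite{BaCh,CCHO}; we include their short
proofs.

\begin{lemma}\label{lem-classes}
  Modular graphs and graphs with connected medians are meshed.
\end{lemma}

\begin{proof}
  Let $d(u,v)=2$ and $D=d(z,u)+d(z,v)$. If $G$ is modular, take
  $x\in I(u,v)\cap I(v,z)\cap I(z,u)$ and $w\sim u,v$ with
  $d(x,w)\le 1$. Then $2d(z,w)\le 2d(z,x)+2=D$.

  If $G$ has connected medians, let
  $\pi=z^2u^{d(z,u)}v^{d(z,v)}(u,v)^n$ with $n>2D$. Then
  $F_\pi(u)=F_\pi(v)=2D+2n<3n$, while $F_\pi\ge 3n$ outside $I(u,v)$.
  Being connected, $\Med(\pi)$ must contain some $w\sim u,v$, and
  $F_\pi(w)=2d(z,w)+D+2n\le 2D+2n$ gives $2d(z,w)\le D$.
\end{proof}

\begin{lemma}\label{lem-meshed}
  Let $u\neq v$ be vertices of a meshed graph.
  \begin{enumerate}
  \item For every vertex $z$, there is a neighbor $y\in I(u,v)$ of $u$
    with
    \[
      d(z,y)-d(z,u)\le \frac{d(z,v)-d(z,u)}{d(u,v)}.
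    \]
  \item Every $x\notin I(u,v)$ has a neighbor $y$ with
    $d(y,u)+d(y,v)<d(x,u)+d(x,v)$.
  \item If $u\sim v$ and $x\notin\{u,v\}$, then $x\sim u,v$ or $x$ has
    a neighbor in $I(x,u)\cap I(x,v)$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Choose a shortest path $u=y_0,\ldots,y_k=v$ minimizing
  $\sum_j d(z,y_j)$. Then $2d(z,y_j)\le d(z,y_{j-1})+d(z,y_{j+1})$ for
  $0<j<k$, since otherwise meshedness provides a better choice
  of~$y_j$. So the increments of $d(z,\cdot)$ along the path are
  nondecreasing, and the first is at most their average. This is~(1).

  For $x\notin\{u,v\}$, apply (1) with $(x,u,v)$ in place of
  $(u,v,z)$. We get a neighbor $y\in I(x,u)$ of $x$ with
  \[
    d(v,y)-d(v,x)\le \frac{d(u,v)-d(x,v)}{d(x,u)}.
  \]
  In (2), the right side is less than~1, so $d(v,y)\le d(v,x)$. In
  (3), unless $x\sim u,v$, we may assume by symmetry that
  $d(x,v)\ge 2$. Then the right side is negative, so $y\in I(x,v)$.
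\end{proof}

\subsection{Axioms}
A \emph{consensus function} $L$ assigns a nonempty set
$L(\pi)\subseteq V$ to each profile $\pi$. We say that $x$ \emph{wins}
$\pi$ if $x\in L(\pi)$. The axioms are as follows.
\begin{itemize}
\item[(A)] \emph{Anonymity:} $L(\pi)$ does not depend on the order of
  the entries of $\pi$.
\item[(B)] \emph{Betweenness:} $L(u,v)=I(u,v)$ for all $u,v$.
\item[(C)] \emph{Consistency:} $L(\pi\rho)=L(\pi)\cap L(\rho)$
  whenever this intersection is nonempty.
\item[(T)] \emph{Triangle:} $L(u,v,w)=\{u,v,w\}$ for every triangle
  $uvw$.
\item[(T$^-$)] \emph{Weak triangle:} if one vertex of a triangle $uvw$
  wins $(u,v,w)$, then all three do.
\end{itemize}
The function $\Med$ satisfies all five. An \emph{ABC-function} is a
consensus function satisfying (A), (B), (C), and $G$ is an
\emph{ABC-graph} if it has no ABC-function other than $\Med$. Adding
(T) or (T$^-$) gives the corresponding ABCT- and ABCT$^-$-notions.
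Since (T) implies (T$^-$), every ABCT$^-$-graph is an ABCT-graph.

\section{ABC(T)-graphs}

\subsection{Properties of ABC-functions}
Let $L$ be an ABC-function. In view of (A), we identify profiles that
differ only in order. By (B) and (C), $L(x)=L(x,x)=\{x\}$. By (C), if
the factors of a product have a common winner, then the winners of the
product are exactly their common winners. This gives the following
\emph{exchange rule}:
\begin{quote}
  if $\pi_1\cdots\pi_r=\rho_1\cdots\rho_s$, $x$ wins every $\pi_i$,
  and $y$ wins every $\rho_j$, then both $x$ and $y$ win all these
  factors.
\end{quote}

The next lemma is the only place where (T$^-$) is used, and it is
vacuous for modular graphs. Its proof condenses those
of~\cite[Lemmas~2--4 and~6]{ABCT}.

\begin{lemma}\label{lem-triple}
  Let $L$ be an ABCT$^-$-function on a meshed graph. If $u\sim v$ and
  $d(z,u)=d(z,v)$, then $u,v\in L(u,v,z)$.
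\end{lemma}

\begin{proof}
  We first show that, for an arbitrary vertex $z$,
  \begin{equation}\label{eq-star}\tag{$*$}
    \text{if some $x\notin\{u,v\}$ wins $(u,v,z)$, then so do $u$ and $v$.}
  \end{equation}
  If $y\in I(x,u)\cap I(x,v)$, then the exchange
  $(u,v,z)(x,y)(x)=(u,x)(v,x)(z,y)$, with winners $x$ and $y$, gives
  $y\in L(x)=\{x\}$. So $x\sim u,v$ by Lemma~\ref{lem-meshed}(3).
  Next, for each $y\in L(u,v,x)$, use the exchange
  $(u,v,z)(x,y)=(u,v,x)(z,y)$, again with winners $x$ and $y$. It
  gives $x\in L(u,v,x)\subseteq L(u,v,z)$, and \eqref{eq-star} follows
  from (T$^-$). In particular, $L(u,v,z)$ meets $\{u,v\}$ for
  every~$z$.

  Now let $d(z,u)=d(z,v)$ and assume by symmetry that $u$ wins
  $(u,v,z)$. Starting from $z$ and applying Lemma~\ref{lem-meshed}(3)
  repeatedly, we stay equidistant from $u$ and $v$ and reach a vertex
  $w\in I(z,u)$ with $w\sim u,v$. As $L(u,v,w)$ meets $\{u,v\}$, it
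  contains $w$ by (T$^-$). The exchange $(u,v,z)(u,w)=(u,v,w)(u,z)$,
  with winners $u$ and $w$, shows that $w$ wins $(u,v,z)$, and
  \eqref{eq-star} applies.
\end{proof}

\subsection{Meshed graphs are ABCT-graphs and modular graphs are
  ABC-graphs}
We now compare a winner with an arbitrary vertex.

\begin{proposition}\label{prop-compare}
  Let $L$ be an ABCT$^-$-function on a meshed graph. If $u\in L(\pi)$
  and $F_\pi(v)\le F_\pi(u)$, then $v\in L(\pi)$ and
  $F_\pi(v)=F_\pi(u)$.
\end{proposition}

\begin{proof}
  We use induction on $k=d(u,v)$, for all profiles and all pairs of
  vertices at once. We may assume $k\ge1$. For a profile $\rho$, put
  \[
    \hat\rho=\rho^k\,u^{F_\rho(u)}\,v^{F_\rho(v)},
    \qquad\text{so that}\qquad F_{\hat\rho}(u)=F_{\hat\rho}(v).
  \]
  With $\pi=(z_1,\ldots,z_m)$ and $\delta=F_\pi(u)-F_\pi(v)\ge0$, we
  have
  \[
    \hat z_1\cdots\hat z_m=\hat\pi=\pi^k\,(u,v)^{F_\pi(v)}\,u^\delta .
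  \]
  The vertex $u$ wins every factor on the right, so $u$ wins
  $\hat\pi$. \emph{It suffices to show that $v$ wins $\hat\pi$.}
  Indeed, $v$ then wins the same factors, which gives $v\in L(\pi)$
  and, as $v\notin L(u)$, also $\delta=0$.

  \smallskip\noindent\emph{The case $k=1$.} Apart from copies of
  $(u,v)$, the profile $\hat z_i$ is $(z_i,u)$, $(z_i,v)$, or
  $(z_i,u,v)$, according as $z_i$ is closer to $v$, closer to $u$, or
  equidistant from them. By (B) and Lemma~\ref{lem-triple}, $v$ wins
  in each case. So $v$ wins $\hat\pi$.

  \smallskip\noindent\emph{The case $k\ge2$.} For $w\in I^\circ(u,v)$,
  let $g_w(\rho)=F_\rho(w)-F_\rho(u)$. If $g_w(\hat\pi)\le0$ for some
  $w$, then the induction hypothesis, applied to $u,w$ and then to
  $w,v$, shows that $v$ wins $\hat\pi$. So assume that
  $g_w(\hat\pi)>0$ for all $w\in I^\circ(u,v)$.

  For each $i$, the neighbor $y\in I^\circ(u,v)$ of $u$ given by
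  Lemma~\ref{lem-meshed}(1) for $z=z_i$ satisfies
  \[
    g_y(\hat z_i)=k\bigl(d(z_i,y)-d(z_i,u)\bigr)+d(z_i,u)-d(z_i,v)\le0 .
  \]
  Hence there are integers $p_1,\ldots,p_m\ge0$ and $q\ge1$ with
  \[
    \frac{p_i}{q}=\max_{w\in I^\circ(u,v)}
    \frac{-g_w(\hat z_i)}{g_w(\hat\pi)} .
  \]
  (The maximum exists even if $I(u,v)$ is infinite, because
  $g_w(\rho)$ is an integer of absolute value at most $k|\rho|$.) Let
  it be attained at $w_i$, and put
  \[
    \rho_i=\hat z_i^{\,q}\,\hat\pi^{\,p_i},\qquad
    \sigma_i=\rho_i\,(u,v)^n,\qquad\text{where } n>\max_j|\rho_j| .
  \]
  Then $F_{\sigma_i}(u)=F_{\sigma_i}(v)$, and
  $g_w(\sigma_i)=q\,g_w(\hat z_i)+p_i\,g_w(\hat\pi)\ge0$ for all
  $w\in I^\circ(u,v)$, with equality at $w_i$. Thus each of $u,w_i,v$
  minimizes $F_{\sigma_i}$ on $I(u,v)$.

  We claim that $v$ wins $\sigma_i$. Take any $x\in L(\sigma_i)$. If
  $x\notin I(u,v)$, the neighbor $y$ given by
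  Lemma~\ref{lem-meshed}(2) has
  $F_{\sigma_i}(y)-F_{\sigma_i}(x)\le|\rho_i|-n<0$, contrary to the
  case $k=1$. If $x\in\{u,v\}$, then $w_i$ also wins $\sigma_i$, by
  induction. So we may take $x\in I^\circ(u,v)$. Then $d(x,v)<k$ and
  $F_{\sigma_i}(v)\le F_{\sigma_i}(x)$, and the claim follows by
  induction.

  Finally,
  \[
    \sigma_1\cdots\sigma_m=\hat\pi^{\,q+p_1+\cdots+p_m}\,(u,v)^{mn}.
  \]
  Here $v$ wins every factor on the left and $u$ wins every factor on
  the right. By the exchange rule, $v$ wins~$\hat\pi$.
\end{proof}

\begin{theorem}\label{th-main}
  Every meshed graph is an ABCT$^-$-graph and an ABCT-graph. Every
  modular graph is an ABC-graph.
\end{theorem}

\begin{proof}
  Let $L$ be an ABCT$^-$-function on a meshed graph. For any
  $u\in L(\pi)$ and $v\in\Med(\pi)$, Proposition~\ref{prop-compare}
  gives $v\in L(\pi)$ and $u\in\Med(\pi)$. Both sets are nonempty, so
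  $L(\pi)=\Med(\pi)$. A modular graph is meshed by
  Lemma~\ref{lem-classes}, and has no triangles, so all its
  ABC-functions satisfy (T$^-$).
\end{proof}

With Lemma~\ref{lem-classes}, we recover the main result
of~\cite{ABCT}.

\begin{corollary}[{\cite[Theorems~10 and~19]{ABCT}}]\label{cor-main}
  Graphs with connected medians are ABCT- and ABCT$^-$-graphs. Modular
  graphs with $G^2$-connected medians are ABC-graphs.
\end{corollary}

Bipartite Helly graphs are modular~\cite{BaDaSch}, so they too are
ABC-graphs, as was shown in~\cite{ABCT}. For this one no longer needs
the theorem of~\cite{GpConMed} that they have $G^2$-connected medians.

\section{Perspectives}

Theorem~\ref{th-main} also settles two questions raised at the end
of~\cite{ABCT}. The first is whether bridged graphs, and in particular
chordal graphs, are ABCT-graphs. They are, since they are weakly
modular and weakly modular graphs are meshed~\cite{CCHO}.

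The second is the tentative conjecture that the ABC-graphs are exactly
the modular graphs with $G^2$-connected medians. It fails for any
modular graph whose medians are not $G^2$-connected, and projective
planes provide such graphs (cf.~\cite{GpConMed}). For instance, take
the covering graph of the lattice of subspaces of $\mathbb F_2^3$; it
is modular, as is the covering graph of any finite modular
lattice~\cite{CCHO}. If $\pi$ lists each of its 16 vertices once, then
$F_\pi$ equals 24 at the bottom and at the top, and 30 elsewhere. So
$\Med(\pi)$ consists of two vertices at distance~3.

Our argument does not cover the separate theorem of~\cite{ABCT} on
benzenoids, which are not meshed and are treated there with another
axiom. It also gives no necessary condition for being an ABC-graph.

\begin{question}
  Is every ABC-graph modular? Is every ABCT-graph meshed?
\end{question}

\begin{thebibliography}{9}

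\bibitem{BaCh} H.-J. Bandelt and V. Chepoi, Graphs with connected
  medians, \emph{SIAM J. Discrete Math.} 15 (2002), 268--282.

\bibitem{BaDaSch} H.-J. Bandelt, A. D\"ahlmann, and H. Sch\"utte,
  Absolute retracts of bipartite graphs, \emph{Discrete Appl. Math.}
  16 (1987), 191--215.

\bibitem{ABCT} L. B\'en\'eteau, J. Chalopin, V. Chepoi, and
  Y. Vax\`es, ABC(T)-graphs: an axiomatic characterization of the
  median procedure in graphs with connected and G$^2$-connected
  medians, arXiv:2206.03587 (2022).

\bibitem{GpConMed} L. B\'en\'eteau, J. Chalopin, V. Chepoi, and
  Y. Vax\`es, Graphs with $G^p$-connected medians, arXiv:2201.12248
  (2022).

\bibitem{CCHO} J. Chalopin, V. Chepoi, H. Hirai, and D. Osajda, Weakly
  modular graphs and nonpositive curvature, \emph{Mem. Amer. Math.
    Soc.} 268 (2020), no.~1309; arXiv:1409.3892.

\bibitem{McMoMuNoPo} F. R. McMorris, H. M. Mulder, B. Novick, and
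  R. C. Powers, An ABC-problem for location and consensus functions on
  graphs, \emph{Discrete Appl. Math.} 207 (2016), 15--28.

\bibitem{McMoMuRo} F. R. McMorris, H. M. Mulder, and F. S. Roberts,
  The median procedure on median graphs, \emph{Discrete Appl. Math.}
  84 (1998), 165--181.

\bibitem{MuNo} H. M. Mulder and B. Novick, A tight axiomatization of
  the median procedure on median graphs, \emph{Discrete Appl. Math.}
  161 (2013), 838--846.

\end{thebibliography}

\end{document}
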